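\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,slashed}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\slashed{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A zero--one law for the spectrum of the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Dirac operators with asymptotically nonnegative Weitzenb\"ock term on complete manifolds. For the classical Dirac operator this is a condition on the scalar curvature alone. We prove that such an operator is either Fredholm or has the whole real line as its spectrum, unless the manifold contains almost disconnected pieces of bounded size. This exception does occur, but it is excluded by any lower bound on the Ricci curvature. We also prove that the Fredholm property on $L^p$ is independent of $p\in[1,\infty]$, and that the spectral gap at zero is detected on geodesic balls. These two results need no assumption on the Ricci curvature or on the volume growth.
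\end{abstract}
\maketitle

\section{Introduction}

On a complete noncompact manifold with nonnegative Ricci curvature, the spectrum of the Laplacian $\Delta$ on functions is $[0,\infty)$. Wang \cite{Wang} deduced this from Sturm's theorem on the $p$-independence of the $L^p$-spectrum \cite{Sturm}, and the curvature assumption was later relaxed in \cite{LZ,CL}. The same statement fails for the Dirac operator, whose spectrum on $\R\times S^{n-1}$, $n\geq3$, has a gap around zero. One would therefore like to know when the Dirac spectrum is maximal, that is, equal to $\R$.

Charalambous and Gro{\ss}e \cite{CG} took up this question for a general Dirac operator $D$, with Weitzenb\"ock formula $D^2=\nabla^*\nabla+\cR$. They extended Sturm's theorem to $D^2$ when $\cR$ and the Ricci curvature are bounded below and the volume grows uniformly subexponentially. They then showed that the spectrum of $D^2$ is maximal on certain warped product ends, and on manifolds of asymptotically nonnegative Ricci curvature which carry asymptotically harmonic spinors of almost constant size near infinity. To pass from $D^2$ to $D$ they assume that the spectrum is symmetric.\medskip

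Our first goal is a necessary and sufficient condition for maximality in which the Ricci curvature plays no part. We call $\cR$ \emph{asymptotically nonnegative} if, for every $\eps>0$, we have $\cR\geq-\eps$ outside a compact set. For the classical Dirac operator $\Dc$ of a spin manifold, $\cR=\mathrm{scal}/4$. Our main result is the following.

\begin{thm}\label{thmMain}
Let $M^n$ be a complete noncompact Riemannian manifold with Clifford bundle $S$ and Dirac operator $D$. If $\cR$ is asymptotically nonnegative, then at least one of the following holds.
\begin{enumerate}[(i)]
\item $0\notin\sigma_{\ess}(D)$, that is, $D$ is Fredholm.
\item $\sigma(D)=\R$ and $\sigma(\Delta)=[0,\infty)$.
\item There are a radius $\rho$, points $x_j\to\infty$, and smooth spinors $\psi_j$ supported in $B(x_j,\rho)$ with $\|\psi_j\|_2=1$ and $\|D\psi_j\|_2\to0$.
\end{enumerate}
\end{thm}

Thus a single gap, at any energy, forces either a gap at zero in the essential spectrum or approximate harmonic spinors which are trapped in balls of a fixed size. The third alternative cannot be omitted (Example~\ref{exTori}), but it can be excluded by a mild condition on $M$. Let $\lambda_1(B(x,\rho))$ be the first Dirichlet eigenvalue of $\Delta$ on the ball. We say that $M$ has \emph{no bottlenecks} if
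\[
\inf_{x\in M}\lambda_1(B(x,\rho))>0\qquad\text{for every }\rho>0.
\]
This holds whenever the metric is bi-Lipschitz to a complete metric with Ricci curvature bounded below (Lemma~\ref{lemRic}).

\begin{corl}\label{corMain}
In the setting of Theorem~\ref{thmMain}, suppose that $M$ has no bottlenecks. Then $\sigma(D)=\R$ if and only if $0\in\sigma_{\ess}(D)$, and in this case $\sigma(\Delta)=[0,\infty)$. If $\cR\geq0$, then $D$ is either invertible or has spectrum $\R$.
\end{corl}

Our second goal concerns the operators $D_p$ on $L^p$. The $L^p$-spectrum as a whole depends on $p$ even for scalar-flat metrics, as Ammann and Gro{\ss}e \cite{AG} found on products of hyperbolic spaces and spheres. We show that its behavior at zero does not.

\begin{thm}\label{thmLp}
Let $D$ be a Dirac operator on a complete manifold $M^n$, let $\gamma=\dist(0,\sigma(D_2))$, and let $p\in[1,\infty]$.
\begin{enumerate}[(a)]
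\item If $\cR\geq0$, then $\|e^{-tD^2}\|_{p\to p}\leq3e^{-\gamma^2t/n}$. Moreover, $D_p$ is invertible if and only if $\gamma>0$, and then
\[
\frac1{2\sqrt n\,\gamma}\leq\|D_p^{-1}\|_{p\to p}\leq\frac{8n}{\gamma}.
\]
\item If $\cR$ is asymptotically nonnegative, then $D_p$ is Fredholm if and only if $D_2$ is Fredholm.
\item If $\cR$ is bounded below, then $\sigma(D_p)\neq\mathbb C$.
\end{enumerate}
\end{thm}

The rate $\gamma^2/n$ is optimal up to a factor of $4$ (Example~\ref{exHyp}). The endpoints $p=1,\infty$ are the essential cases in (a), since for $1<p<\infty$ interpolation already gives some exponential decay. Part (c) is a by-product. It shows that the hypothesis $\sigma(D_1)\neq\mathbb C$ in \cite{CG} is automatic, as was expected there.

The same estimates give a scalar curvature counterpart of Cheng's eigenvalue comparison \cite{Cheng}.

\begin{thm}\label{thmCheng}
Let $D$ be a Dirac operator on a complete manifold $M^n$ with $\cR\geq-K$, $K\geq0$, and let $\gamma=\dist(0,\sigma(D))$. For every $\rho>0$ there is a nonzero spinor $\psi$, supported in some ball of radius $\rho$, such that
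\[
\|D\psi\|_2^2\leq C(n)\,(\gamma^2+K+\rho^{-2})\,\|\psi\|_2^2 .
\]
If $K=\gamma=0$, then for every $\omega>0$
\[
\inf_{x\in M}\ \inf\sigma\big(D^2+\omega^2d(x,\cdot)^2\big)\leq n\omega,
\]
with equality on Euclidean space.
\end{thm}

Corollary~\ref{corMain} reduces the computation of the spectrum to finding one point in it, and this can often be done by soft arguments. Recall that $M^n$ is \emph{hyperspherical} if for every $\eps>0$ there is a smooth $\eps$-Lipschitz map $M\to S^n$ of nonzero degree which is constant outside a compact set.

\begin{corl}\label{corEx}
Let $M$ be a complete noncompact spin manifold.
\begin{enumerate}[(a)]
\item Suppose that $\mathrm{scal}\geq0$ and that $M$ has no bottlenecks. If $M$ has a nonzero bounded harmonic spinor, or if $M$ is hyperspherical, then $\sigma(\Dc)=\R$ and $\sigma(\Delta)=[0,\infty)$.
\item If $\mathrm{Ric}\geq0$ and $M$ has Euclidean volume growth, then $\sigma(\Dc_p)=\R$ for all $p\in[1,\infty)$.
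\end{enumerate}
\end{corl}

We now describe the closest earlier work. If $\cR$ is uniformly positive at infinity, then $D$ is Fredholm \cite{GL,Bar09}, and Theorem~\ref{thmMain} treats the borderline case of this criterion. In odd dimensions a nonzero coarse index rules out all gaps, whereas in even dimensions it only places zero in the spectrum \cite{Roe}. The principle that an almost parallel spinor forces almost Ricci-flatness was established by Ammann and Sprouse \cite{AS} under two-sided curvature bounds. Low-energy spinors have also been used to prove rigidity theorems for closed manifolds and their coverings \cite{Tony,WZ}. In all three works the local geometry is bounded, whereas here we have no control on it. For $1<p<\infty$, the boundedness of the Riesz transform of $\Dc$ under $\mathrm{scal}\geq0$ is proved in \cite{BBC}.

Our proofs compare the heat kernel of $D^2$ with the scalar heat kernel. The starting point, Lemma~\ref{lemGrad}, is the Bakry--Ledoux interpolation argument \cite{BGL}, and estimates of this type for spinors go back to Driver and Thalmaier \cite{DT}. We use it in dual form, where it bounds a spinorial Fisher information. In this form it replaces the integrated Li--Yau inequality \cite{LY}, and it can be combined with Nash's moment argument \cite{Nash}. The main new step is Proposition~\ref{propGap}, which shows that a spectral gap at an arbitrary energy makes this Fisher information decay exponentially, up to errors that are small when zero is in the spectrum. Our arguments give no information on the spectral type.\medskip

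Section~\ref{sec2} fixes the notation and reduces asymptotic bounds on $\cR$ to pointwise ones. Section~\ref{sec3} contains the heat kernel estimates. Theorems~\ref{thmLp} and~\ref{thmCheng} are proved in Section~\ref{sec4}. Theorem~\ref{thmMain} and a quantitative version of it are proved in Section~\ref{sec5}. Section~\ref{sec6} contains the applications and examples.

\section{Preliminaries}\label{sec2}

\subsection{Spinorial preliminaries}

Throughout, $M^n$ is complete and connected, $\Delta\geq0$, and $C$ denotes a constant depending only on $n$. The Clifford bundle $S$ is a Hermitian bundle with a compatible metric connection and skew-adjoint Clifford multiplication, and its sections are called spinors. We have
\[
X\cdot X\cdot\psi=-|X|^2\psi,\qquad D(f\psi)=fD\psi+\nabla f\cdot\psi,\qquad|D\psi|^2\leq n|\nabla\psi|^2 .
\]

To absorb the negative part of $\cR$ we add a potential to $D$, as is common in scalar curvature geometry (see for example \cite{CZ}).

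\begin{Def}\label{defAdm}
Let $\Phi\geq0$ be a bounded smooth function with $\cR+\frac12\Phi^2\geq|\nabla\Phi|$. On $\widehat S=S\oplus S$ define
\[
\cD=\begin{pmatrix}0&D-\ii\Phi\\ D+\ii\Phi&0\end{pmatrix}.
\]
Let $\iota$ be the map which exchanges the two summands, and put $N=n+2$. If $\cR\geq0$ we also allow the choice $\widehat S=S$, $\cD=D$, $\Phi=0$, $\iota=\mathrm{Id}$ and $N=n$. In either case we call $\cD$ \emph{admissible}.
\end{Def}

We let $D$ and Clifford multiplication act diagonally on $\widehat S$. Since $(D\mp\ii\Phi)(D\pm\ii\Phi)=D^2+\Phi^2\pm\ii\nabla\Phi\cdot{}$, an admissible operator satisfies
\[
\cD^2=\nabla^*\nabla+W,\qquad W\geq\tfrac12\Phi^2\geq0 .
\]
Put $e(\zeta)=|\nabla\zeta|^2+\la W\zeta,\zeta\ra$. Then $|\cD\zeta-\iota D\zeta|=\Phi|\zeta|$, and by the Cauchy--Schwarz inequality and the Leibniz rule
\begin{equation}\label{eqAdm}
|\cD\zeta|^2\leq N\,e(\zeta),\qquad\cD(f\zeta)=f\cD\zeta+\iota\,\nabla f\cdot\zeta .
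\end{equation}
If $\cR\geq-K$ we may take $\Phi=\sqrt{2K}$, and then $\cD^2=D^2+2K$.

\begin{lem}\label{lemPhi}
If $\cR$ is asymptotically nonnegative, then $\Phi$ can be chosen positive and tending to zero at infinity.
\end{lem}

\begin{proof}
Choose a continuous function $V>0$ which tends to zero at infinity and satisfies $\cR\geq-V$. The function
\[
F_0(x)=\inf_y\Big(\frac1{4\sqrt{V(y)}}+\frac{d(x,y)}8\Big)
\]
is $\frac18$-Lipschitz, is bounded below by a positive constant, and tends to infinity. Approximate it by a smooth function $F$ with $\frac12F_0\leq F\leq2F_0$ and $|\nabla F|\leq\frac14$. Then $\Phi=1/F$ satisfies $\Phi^2\geq4V$ and $|\nabla\Phi|\leq\frac14\Phi^2$.
\end{proof}

\subsection{Spectral preliminaries}

For $p\in[1,\infty)$ let $D_p$ be the closure in $L^p$ of $D$ on $C_c^\infty(S)$, and let $D_\infty=D_1^*$. We define $\cD_p$ in the same way, and we omit the index when $p=2$. Since $M$ is complete, there are compactly supported cut-off functions $\kappa_R$, equal to $1$ on a ball of radius $R$, with $|\nabla\kappa_R|\leq2/R$. Together with Friedrichs mollifiers they show that the domain of $D_p$ consists of all $\psi\in L^p$ with $D\psi\in L^p$, and likewise for $\cD_p$. In particular $D_p^*=D_{p'}$, where $p'$ is the dual exponent. The operators $\cD$ and $\cD^2$ are essentially self-adjoint \cite{Chernoff}, and $\|\cD\psi\|_2^2=\int e(\psi)$.

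We write $\gamma(\cD)=\dist(0,\sigma(\cD))$. By the decomposition principle (see \cite{Bar00}), $\lambda\in\sigma_{\ess}(D)$ if and only if there are $\psi_j\in C_c^\infty(S)$ whose supports leave every compact set, with $\|\psi_j\|_2=1$ and $\|(D-\lambda)\psi_j\|_2\to0$. The same holds for $\cD$. Hence, for $\Phi$ as in Lemma~\ref{lemPhi},
\begin{equation}\label{eqFred}
0\in\sigma_{\ess}(D)\quad\Longleftrightarrow\quad\gamma(\cD)=0 .
\end{equation}
Here we used that $\cD$ has no $L^2$-kernel, because $W>0$.

\section{Semigroup estimates}\label{sec3}

In this section $\cD$ is any admissible operator. Let $P_t=e^{-t\Delta}$, and let $h_t(x,y)>0$ be its kernel, the minimal heat kernel. Then $P_t1\leq1$. We do not assume that $M$ is stochastically complete. If $U\geq0$ is smooth on $(s,t]\times M$ and $(\partial_\tau+\Delta)U=f\geq0$, then the maximum principle on an exhaustion of $M$ gives
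\begin{equation}\label{eqMin}
U(t)\geq\int_s^tP_{t-\tau}f(\tau)\,d\tau .
\end{equation}

Since $W\geq0$, the domination theorem of Hess, Schrader and Uhlenbrock \cite{HSU} (see also \cite[Section~3]{CG}) states that $|e^{-t\cD^2}\alpha|\leq P_t|\alpha|$ for $\alpha\in L^2$. Consequently $|e^{-t\cD^2}\alpha|^2\leq P_t|\alpha|^2$, and the smooth kernel $H_t(y,x)\colon\widehat S_x\to\widehat S_y$ of $e^{-t\cD^2}$ has norm at most $h_t(x,y)$.

\begin{lem}\label{lemGrad}
For $\alpha\in C_c^\infty(\widehat S)$ and $t>0$,
\[
|\cD e^{-t\cD^2}\alpha|^2\leq\frac N{2t}\,P_t|\alpha|^2 .
\]
\end{lem}

\begin{proof}
Let $\alpha_\tau=e^{-\tau\cD^2}\alpha$. The function $U=P_\tau|\alpha|^2-|\alpha_\tau|^2$ is nonnegative, and $(\partial_\tau+\Delta)U=2e(\alpha_\tau)\geq\frac2N|\cD\alpha_\tau|^2$. Since $\cD$ commutes with the semigroup, $P_{t-\tau}|\cD\alpha_\tau|^2\geq|\cD\alpha_t|^2$. Now apply \eqref{eqMin}.
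\end{proof}

Fix a point $x\in M$ and a unit vector $v\in\widehat S_x$. Write $h=h_t(x,\cdot)$ and $\varphi=H_t(\cdot,x)v$, and define
\[
X=\nabla\log h,\qquad\zeta=\frac\varphi h,\qquad\theta=\frac{\cD\varphi}h,\qquad\chi=\sqrt h\,\zeta .
\]
By domination and \eqref{eqAdm},
\begin{equation}\label{eqTheta}
|\zeta|\leq1,\qquad\theta=\cD\zeta+\iota X\cdot\zeta .
\end{equation}
We will follow four functions of $t$:
\[
m=\int h|\zeta|^2,\qquad I=\int h|\theta|^2,\qquad E=\int h\,e(\zeta),\qquad J=\int h\,e(\theta).
\]
Note that $\int h(1-|\zeta|^2)\leq1-m$. If $\cD=D$ and $v$ extends to a parallel spinor, then $\zeta$ is that spinor and $I=\int h|X|^2$ is the Fisher information of the heat kernel.

\begin{prop}\label{propBasic}
The following hold for $0<s<t$.
\begin{enumerate}[(a)]
\item $m(t)+2\int_s^tE\leq m(s)\leq1$ and $I(t)+2\int_s^tJ\leq I(s)\leq\frac N{2s}$.
\item $I^2\leq N\,mJ$ whenever $J<\infty$.
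\item $\|\chi\|_2^2=m$ and $\|\cD\chi\|_2\leq\frac12\big(\sqrt I+\sqrt{NE}\big)$.
\item $\|d(x,\cdot)\chi_t\|_2\leq\int_0^t\big(\sqrt I+(\sqrt N+2)\sqrt E\big)\,d\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Clearly $m\leq1$. For $\alpha\in C_c^\infty(\widehat S)$ we have $\int\la\alpha,\cD\varphi_s\ra=\la\cD e^{-s\cD^2}\alpha(x),v\ra$. By Lemma~\ref{lemGrad}, the square of the modulus of this number is at most $\frac N{2s}\int|\alpha|^2h_s$. Duality in $L^2(h_s)$ gives $I(s)\leq N/2s$.

Now let $\alpha$ denote either $\varphi$ or $\cD\varphi$. Then $\alpha_t=e^{-(t-s)\cD^2}\alpha_s$, and $w=|\alpha|^2/h$ is integrable. The section $\alpha/h$ satisfies
\[
(\partial_t+\nabla^*\nabla+W)(\alpha/h)=2\nabla_X(\alpha/h),
\]
and therefore
\begin{equation}\label{eqw}
(\partial_t+\Delta)w=-2h\,e(\alpha/h).
\end{equation}
By domination and the Cauchy--Schwarz inequality,
\[
|\alpha_t|^2\leq(P_{t-s}w_s)(P_{t-s}h_s)=h_t\,P_{t-s}w_s .
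\]
So \eqref{eqMin} applies to $U=P_{\tau-s}w_s-w_\tau$. We integrate the result over $M$ and use that $P_\tau1$ is nonincreasing in $\tau$. This gives
\[
\int w_t+2\int_s^t\!\!\int h\,e(\alpha/h)\,P_{t-s}1\leq\int w_s .
\]
Apply this inequality on each of $k$ equal subintervals of $[s,t]$, add, and let $k\to\infty$. Since $P_\tau1$ increases to $1$ as $\tau\downarrow0$, we obtain (a).

(b) We have $I=\int\la\cD\varphi,\theta\ra=\int h\la\zeta,\cD\theta\ra$. The integration by parts is justified by the cut-off functions $\kappa_R$, because $h|\zeta||\theta|$ is integrable. Now use \eqref{eqAdm}.

(c) By \eqref{eqAdm} and \eqref{eqTheta}, $\cD\chi=\frac12\sqrt h\,(\theta+\cD\zeta)$.

(d) Let $w=h|\zeta|^2$. Since $|X||\zeta|=|\theta-\cD\zeta|$, we have
\[
|\nabla w|\leq h|\zeta|\Big(|\theta|+(\sqrt N+2)\sqrt{e(\zeta)}\Big).
\]
Denote the integrand in (d) by $G$. By (a) it is integrable on $(0,t)$, so $|\nabla w|$ is integrable on $(0,t)\times M$. Put $f=\min\{d(x,\cdot),\rho\}$ and $a(t)=\int f^2w_t$. We test \eqref{eqw} against $\kappa_Rf^2$ and let $R\to\infty$. The result is
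\[
a(t)-a(s)\leq2\int_s^t\!\!\int f|\nabla w|\leq2\int_s^t\sqrt a\;G .
\]
Moreover $a(s)\leq P_s(f^2)(x)\to0$ as $s\to0$. Hence $\sqrt{a(t)}\leq\int_0^tG$, and we let $\rho\to\infty$.
\end{proof}

Let $m_x(t)$ be the supremum of $m(t)$ over all unit vectors $v\in\widehat S_x$. The next lemma produces points at which $m_x$ is close to $1$, and it shows that the heat flow from such a point mostly visits points of the same kind.

\begin{lem}\label{lemPoints}
For $s,t>0$,
\[
\sup_xm_x(t)\geq e^{-2\gamma(\cD)^2t},\qquad m_x(s+t)\leq\int h_s(x,y)\,m_y(t)\,dy .
\]
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality gives $|e^{-t\cD^2}\alpha|^2(x)\leq m_x(t)\,P_t|\alpha|^2(x)$. Integrating over $x$ yields $\|e^{-t\cD^2}\|_{2\to2}^2\leq\sup_xm_x(t)$, which is the first claim. Next, $\varphi_{s+t}(z)=\int H_t(z,y)\varphi_s(y)\,dy$, so
\[
\frac{|\varphi_{s+t}(z)|^2}{h_{s+t}(x,z)}\leq\int\frac{|H_t(z,y)\varphi_s(y)|^2}{h_t(y,z)\,h_s(x,y)}\,dy .
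\]
Integrate over $z$ and use $|\varphi_s|\leq h_s$.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-independence and locality of the gap at zero}\label{sec4}

We first prove the $L^p$-estimates for an admissible operator.

\begin{prop}\label{propLp}
Let $\cD$ be admissible, $\gamma=\gamma(\cD)$ and $p\in[1,\infty]$. Then
\[
\|\cD e^{-t\cD^2}\|_{p\to p}\leq\sqrt{N/2t},\qquad\|e^{-t\cD^2}\|_{p\to p}\leq3e^{-\gamma^2t/N}.
\]
For real $\mu\neq0$ the operator $\cD_p-\ii\mu$ is invertible, and its inverse has norm at most $C/|\mu|$. If $\gamma>0$, then $\cD_p$ is invertible and $\|\cD_p^{-1}\|_{p\to p}\leq8N/\gamma$.
\end{prop}

\begin{proof}
By duality and interpolation it suffices to prove the two semigroup estimates for $p=1$. In that case the norms are bounded by the suprema over $x$ and $v$ of $\int|\cD\varphi|\leq\sqrt I$ and of $\int|\varphi|\leq\sqrt m$, respectively. The first estimate is thus contained in Proposition~\ref{propBasic}(a).

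For the second we may assume $\gamma>0$. For almost every $t$, parts (b) and (c) of Proposition~\ref{propBasic} give
\[
NJ\geq2\gamma^2I-\gamma^4m,\qquad NE\geq2\gamma^2m-I .
\]
Hence $F=I+\gamma^2m$ satisfies $N(J+\gamma^2E)\geq\gamma^2F$. By part (a), $F$ is nonincreasing and
\[
F(t)+\frac{2\gamma^2}N\int_s^tF\leq F(s).
\]
It follows that $F(t)\leq F(s)e^{-2\gamma^2(t-s)/N}$. For $s=N/2\gamma^2$ we have $F(s)\leq2\gamma^2$. Thus $m(t)\leq2e^{1-2\gamma^2t/N}$ for $t\geq s$. The same bound holds for $t\leq s$, because $m\leq1$. This proves the second estimate.

Now let $p<\infty$, and consider the operators
\[
\int_0^\infty e^{-\mu^2t}(\cD+\ii\mu)e^{-t\cD^2}\,dt\qquad\text{and}\qquad\int_0^\infty\cD e^{-t\cD^2}\,dt .
\]
The first has norm at most $C/|\mu|$ on $L^p$. If $\gamma>0$, the second has norm at most
\[
3\int_0^\infty\sqrt{N/t}\;e^{-\gamma^2t/2N}\,dt\leq8N/\gamma .
\]
On $L^2\cap L^p$ they coincide with $(\cD-\ii\mu)^{-1}$ and $\cD^{-1}$. By density and the description of the domain of $\cD_p$, they are the inverses on $L^p$. The case $p=\infty$ follows by taking adjoints.
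\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLp}]
Let $p\in[1,2]$ and $0\neq\psi\in C_c^\infty(S)$. The spinor $\psi'=|\psi|^{2/p-1}\psi$ is Lipschitz, and $|D\psi'|\leq2\sqrt n\,|\psi|^{2/p-1}|\nabla\psi|$. H\"older's inequality gives
\begin{equation}\label{eqPower}
\frac{\|D\psi'\|_p}{\|\psi'\|_p}\leq2\sqrt n\,\frac{\|\nabla\psi\|_2}{\|\psi\|_2}.
\end{equation}

(a) The upper bounds are those of Proposition~\ref{propLp} for $\cD=D$. Since $\|\nabla\psi\|_2\leq\|D\psi\|_2$, inequality \eqref{eqPower} shows that $1\leq2\sqrt n\,\gamma\|D_p^{-1}\|_{p\to p}$ whenever $p\leq2$ and $D_p$ is invertible. The same follows for $p>2$ by duality.

(b) By duality we may assume $p\leq2$. Take $\Phi$ from Lemma~\ref{lemPhi}. If $D_2$ is Fredholm, then $\gamma(\cD)>0$ by \eqref{eqFred}, so $\cD_p$ is invertible. By local elliptic theory, the domain of $\cD_p$ embeds compactly in $L^p_{\rm loc}$. The endomorphism $\cD-\iota D$ vanishes at infinity, so it is relatively compact. Hence $D_p$ is Fredholm.

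If $D_2$ is not Fredholm, choose normalized $\psi_j$ with disjoint supports tending to infinity and $\|D\psi_j\|_2\to0$. Then $\|\nabla\psi_j\|_2\to0$ by the assumption on $\cR$. By \eqref{eqPower}, the $\psi_j'$ are unit vectors in $L^p$ with disjoint supports and $\|D\psi_j'\|_p\to0$. So $D_p$ is not Fredholm.

(c) Take $\Phi$ constant. Then $\cD-\iota D$ is bounded, so Proposition~\ref{propLp} and a Neumann series show that $\iota D_p-\ii\mu$ is invertible for large $|\mu|$. Finally, $\iota D$ is unitarily equivalent to $D\oplus(-D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCheng}]
Take $\Phi=\sqrt{2K}$, so that $\gamma(\cD)^2=\gamma^2+2K$. Put $T=\min\{\gamma(\cD)^{-2},\rho^2/C_1\}$, where $C_1=C_1(n)$ is large. By Lemma~\ref{lemPoints} there are $x$ and $v$ with $m(T)\geq\frac1{10}$. Choose $s\in[T/2,T]$ with $E(s)\leq1/T$. Proposition~\ref{propBasic} gives
\[
\|\chi_s\|_2^2\geq\tfrac1{10},\qquad\|\cD\chi_s\|_2^2\leq N/T,\qquad\|d(x,\cdot)\chi_s\|_2^2\leq CT .
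\]
If $C_1$ is large enough, the integral of $|\chi_s|^2$ over $B(x,\rho/2)$ is at least $\frac1{20}$. Multiply $\chi_s$ by a cut-off function which equals $1$ on this ball, is supported in $B(x,\rho)$, and has gradient at most $4/\rho$. One of the two components of the resulting section is the required spinor.

If $K=\gamma=0$, take $\cD=D$ and $t=1/4\omega$. For small $\eta>0$ choose $x$ and $v$ with $m(2t)\geq1-\eta$, and then $s\in[t,t+\sqrt\eta]$ with $E(s)\leq\sqrt\eta$. As $\eta\to0$, Proposition~\ref{propBasic} gives
\[
\|\chi_s\|_2\to1,\qquad\|D\chi_s\|_2^2\leq\frac n{8t}+o(1),\qquad\|d(x,\cdot)\chi_s\|_2^2\leq2nt+o(1).
\]
The claim follows because $\frac n{8t}+2n\omega^2t=n\omega$. On $\R^n$ this number is the ground state energy of the harmonic oscillator.
\end{proof}

\section{The \texorpdfstring{$L^2$}{L2}-spectrum of the Dirac operator}\label{sec5}

In this section we prove Theorem~\ref{thmMain}. Fix numbers $0<\delta\leq1\leq\Lambda$, and assume that for some $\lambda\in[-\Lambda,\Lambda]$
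\begin{equation}\label{eqGap}
\dist(\lambda,\sigma(D))\geq\delta\qquad\text{or}\qquad\dist(\lambda^2,\sigma(\Delta))\geq\delta .
\end{equation}
Let $\cD$ be any admissible operator. We first show that the gap forces a Poincar\'e inequality for $\theta$. The idea is that, in a region where $|\theta|$ stays close to a small constant $c$, the function $c^{-1}\log h$ is the phase of an approximate plane wave.

\begin{prop}\label{propGap}
Under assumption \eqref{eqGap} there is a constant $A=A(n,\Lambda,\delta)$ such that, for all $x$, $v$ and $t$,
\[
I\leq A\,(J+E+1-m).
\]
\end{prop}

\begin{proof}
We may assume that $J$ and $E$ are finite. Put $\tau=\eps\delta/\Lambda^2$ and $c_0=\eps\delta/\Lambda$, where $\eps=\eps(n)\leq\frac12$ will be chosen small. Write $\Theta=\iota\theta$ and $r=\iota\cD\zeta$. By \eqref{eqTheta} and \eqref{eqAdm},
\[
\Theta=X\cdot\zeta+r,\qquad|r|^2\leq Ne(\zeta),\qquad|\Theta|=|\theta|,\qquad|\nabla\Theta|=|\nabla\theta| .
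\]

\emph{Step 1: Localization at a level of $|\theta|$.}
Let $\beta\colon\R\to[0,1]$ be a $(2/\tau)$-Lipschitz function which equals $1$ on $[1-\frac\tau2,1+\frac\tau2]$ and vanishes outside $(1-\tau,1+\tau)$. For $c\in(0,c_0]$ put
\[
b=\beta(|\theta|/c)\,\min\{1,(4|\zeta|-2)_+\},\qquad q=|r|+\tau c+c(1-|\zeta|).
\]
Define a vector field $Y$ by $\la Y,Z\ra=\mathrm{Re}\la\Theta,Z\cdot\zeta\ra$ for all tangent vectors $Z$. Then $|Y|\leq|\theta|$ and $\big|Y-|\zeta|^2X\big|\leq|r|$.

On the set $\{b>0\}$ we have $|\zeta|\geq\frac12$ and $\big||\theta|-c\big|\leq\tau c$. Hence $|X|\leq3c+2|r|$ there, and we obtain successively
\[
|X-Y|\leq Cq,\qquad|\Theta-Y\cdot\zeta|\leq Cq,\qquad\big||Y|-c\big|\leq Cq .
\]
Using $|Y|\leq|\Theta|\leq\frac32c$ and the identity
\[
X\cdot\Theta+c^2\zeta=(X-Y)\cdot\Theta+Y\cdot(\Theta-Y\cdot\zeta)+(c^2-|Y|^2)\zeta,
\]
we conclude that on $\{b>0\}$
\begin{equation}\label{eqAlg}
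|X\cdot\Theta+c^2\zeta|+|\la X,Y\ra-c^2|\leq Ccq .
\end{equation}
On this set we also have $|\nabla Y|\leq C(|\nabla\theta|+c|\nabla\zeta|)$.

Let $U_c=\{\frac c2\leq|\theta|\leq\frac{3c}2\}$, and define
\[
Q=b\,(c+\Lambda\tau)+1_{U_c}\Big(\frac{|\nabla\theta|}{\tau c}+\frac\Lambda c\sqrt{e(\zeta)}+\Lambda(1-|\zeta|)\Big).
\]
Then $\int hQ^2<\infty$, and almost everywhere
\begin{equation}\label{eqQ}
|\nabla b|+b\Big(|X|+|\nabla\zeta|+\frac{|\nabla\theta|}c+\frac{|\nabla Y|}c+\frac{\Lambda q}c\Big)\leq CQ .
\end{equation}

\emph{Step 2: Use of the gap.} We claim that
\begin{equation}\label{eqLevel}
(\delta/\Lambda)^2\int hb^2\leq C\int hQ^2 .
\end{equation}
Put $s_\pm=\frac12\pm\ii\lambda/c$, so that $\nabla h^{s_\pm}=s_\pm h^{s_\pm}X$.

Suppose first that $\dist(\lambda,\sigma(D))\geq\delta$. Consider the sections
\[
\Psi_\pm=h^{s_\pm}\,b\,u_\pm,\qquad u_\pm=\zeta\pm\frac\ii c\Theta .
\]
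On $\{b>0\}$ we have $|u_\pm|\leq3$ and $|u_+|^2+|u_-|^2=2|\zeta|^2+2|\theta|^2/c^2\geq1$. A direct computation gives
\begin{align*}
h^{-s_\pm}(D-\lambda)\Psi_\pm={}&\nabla b\cdot u_\pm+b\,Du_\pm+\tfrac12b\,X\cdot u_\pm\\
&\mp\frac{\ii\lambda}c\,b\,r-\frac\lambda{c^2}\,b\,(X\cdot\Theta+c^2\zeta).
\end{align*}
By \eqref{eqAlg} and \eqref{eqQ}, $|(D-\lambda)\Psi_\pm|\leq C\sqrt h\,Q$. In particular $\Psi_\pm$ lies in the domain of $D$. Adding the two inequalities $\delta^2\|\Psi_\pm\|_2^2\leq\|(D-\lambda)\Psi_\pm\|_2^2$ proves \eqref{eqLevel}.

Suppose next that $\dist(\lambda^2,\sigma(\Delta))\geq\delta$. Put $f=h^{s_+}b$ and $V=\frac{\ii\lambda}cfY$. Then
\begin{align*}
h^{-s_+}(\nabla f-V)&=\nabla b+\tfrac12bX+\frac{\ii\lambda}c\,b\,(X-Y),\\
h^{-s_+}(\Div V+\lambda^2f)&=\frac{\ii\lambda}c\Big(\Div(bY)+\tfrac12b\la X,Y\ra\Big)+\frac{\lambda^2}{c^2}\,b\,\big(c^2-\la X,Y\ra\big).
\end{align*}
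The right-hand sides are bounded by $CQ$ and $C\Lambda Q$, respectively. We have
\[
(\Delta-\lambda^2)f=-\Div(\nabla f-V)-(\Div V+\lambda^2f).
\]
By the spectral theorem, $(\Delta-\lambda^2)^{-1}$ and $(\Delta-\lambda^2)^{-1}\Div$ have norms at most $1/\delta$ and $2\Lambda/\delta$ on $L^2$. So \eqref{eqLevel} holds in this case as well.

\emph{Step 3: Summation over the levels.}
Since $c+\Lambda\tau\leq2\eps\delta/\Lambda$, we can fix $\eps$ so small that the first term of $Q$ is absorbed by the left side of \eqref{eqLevel}. We then multiply \eqref{eqLevel} by $c$ and integrate over $c\in(0,c_0]$.

At every point $\int_0^{c_0}1_{U_c}\,dc/c\leq\log3$. At points where $|\theta|\leq c_0/2$ and $|\zeta|\geq\frac34$ we have $\int_0^{c_0}b^2c\,dc\geq\frac\tau2|\theta|^2$. Moreover $(1-|\zeta|)^2\leq1-|\zeta|^2$, and the integral of $h$ over $\{|\zeta|<\frac34\}$ is at most $3(1-m)$. Altogether,
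\begin{equation}\label{eqSmall}
\int_{\{|\theta|\leq c_0/2\}}h|\theta|^2\leq A_1(n,\Lambda,\delta)\,(J+E+1-m).
\end{equation}

\emph{Step 4: Large values of $|\theta|$.}
Let $g=\min\{1,(4|\theta|/c_0-1)_+\}$. Then $|\theta||\nabla g|\leq2|\nabla\theta|$. Integrating by parts as in Proposition~\ref{propBasic}(b), we find
\begin{align*}
\int hg|\theta|^2=\int h\la\zeta,\cD(g\theta)\ra&\leq C\int_{\{|\theta|\geq c_0/4\}}h\sqrt{e(\theta)}\\
&\leq\frac C{c_0}\sqrt{IJ}\leq\frac I2+\frac C{c_0^2}J .
\end{align*}
We have $g=1$ where $|\theta|\geq c_0/2$. Adding \eqref{eqSmall} and using $I<\infty$ completes the proof.
\end{proof}

For $T\geq10$ we call a point $x$ \emph{$T$-good} if $m_x(T)>1-T^{-3}$. The heat flow from such a point is confined to a ball whose radius does not depend on $T$.

\begin{lem}\label{lemConf}
Under assumption \eqref{eqGap} there is $\rho_0=\rho_0(n,\Lambda,\delta)\geq1$ such that, for every $T\geq10$ and every $T$-good point $x$,
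\[
\int_{B(x,\rho_0)}h_t(x,y)\,dy\geq\frac9{10}\qquad\text{for all }t\in(0,T].
\]
\end{lem}

\begin{proof}
Choose $v$ with $m(T)>1-T^{-3}$. Then $2\int_0^TE\leq T^{-3}$, and $1-m\leq T^{-3}$ on $(0,T]$. Let $1\leq s\leq T-A$. By Propositions~\ref{propBasic}(a) and~\ref{propGap},
\[
I(s)-I(s+A)\geq2\int_s^{s+A}\Big(\frac IA-E-(1-m)\Big)\geq2I(s+A)-3T^{-2}.
\]
Thus $I(s+A)\leq\frac13I(s)+T^{-2}$. Since $I$ is nonincreasing and $I(1)\leq N/2$, we get
\[
I(t)\leq3^{-k}\frac N2+2T^{-2}\qquad\text{for integers }k\geq0\text{ with }1+kA\leq t\leq T .
\]
Together with $I(t)\leq N/2t$ on $(0,1]$, this gives $\int_0^T\sqrt I\leq C(1+A)$. Also $\int_0^T\sqrt E\leq1$. By Proposition~\ref{propBasic}(d), $\|d(x,\cdot)\chi_t\|_2\leq L$ for all $t\leq T$, where $L=C(1+A)\geq1$. Put $\rho_0=10L$. Since $h\geq|\chi|^2$, the integral in the statement is at least $m(t)-\frac1{100}\geq\frac9{10}$.
\end{proof}

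The confined spinor $\chi_t$ has small energy when $t$ is large, but it still has a tail outside every ball. The next result removes the tail by cutting off with a solution of the heat equation.

\begin{prop}\label{propLoc}
Assume \eqref{eqGap}, and let $T\geq10$. If $\gamma(\cD)\leq T^{-3}$, then there are a point $x$ and a nonzero Lipschitz section $\psi$, compactly supported in $B(x,4\rho_0)$, such that
\[
\|\cD\psi\|_2^2\leq\frac CT\,\|\psi\|_2^2 .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lemPoints} there are $x$ and $v$ with $m(2T)\geq1-T^{-4}$. In particular $x$ is $T$-good. For $s\leq T$ the same lemma gives $\int h_s(x,y)(1-m_y(T))\,dy\leq T^{-4}$. Hence the set $\mathcal B$ of points which are not $T$-good satisfies
\begin{equation}\label{eqBad}
\int_{\mathcal B}h_s\leq\frac1T .
\end{equation}

Let $g_\tau=P_\tau1_{B(x,\rho_0)}$, so that $0\leq g_\tau\leq1$. The function $U=g_\tau-g_\tau^2$ is nonnegative and satisfies $(\partial_\tau+\Delta)U=2|\nabla g_\tau|^2$. Evaluating \eqref{eqMin} at $x$ gives
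\[
2\int_0^T\!\!\int h_s|\nabla g_{T-s}|^2\,ds\leq\frac14 .
\]
We can therefore fix $s\in[T/2,T)$ such that $g=g_{T-s}$ satisfies
\[
E(s)+\int h_s|\nabla g|^2\leq\frac1T .
\]
By Proposition~\ref{propBasic}, $\|\cD\chi_s\|_2^2\leq N/T$.

Lemma~\ref{lemConf} gives two further properties of $g$. First, $\int h_sg=g_T(x)\geq\frac9{10}$. Second, if $y$ is $T$-good and $d(x,y)\geq2\rho_0$, then $g(y)\leq\frac1{10}$, because $B(y,\rho_0)$ and $B(x,\rho_0)$ are disjoint. Consequently
\begin{equation}\label{eqIncl}
\{g>\tfrac12\}\setminus B(x,2\rho_0)\subset\mathcal B .
\end{equation}

Let $0\leq\kappa\leq1$ be a $1$-Lipschitz function which equals $1$ on $B(x,2\rho_0)$ and vanishes outside $B(x,3\rho_0)$. Define
\[
\psi=\kappa\,(g-\tfrac12)_+\,\chi_s .
\]
By \eqref{eqIncl} we have $|\cD\psi|\leq|\cD\chi_s|+\sqrt{h_s}\,(|\nabla g|+1_{\mathcal B})$. So \eqref{eqBad} gives $\|\cD\psi\|_2^2\leq C/T$.

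On the other hand $\int h_s(g-\frac12)_+\geq\frac25$, and hence $\int h_s(g-\frac12)_+^2\geq\frac4{25}$. Using \eqref{eqBad} and \eqref{eqIncl} once more,
\[
\|\psi\|_2^2\geq\frac4{25}-\frac14\Big(\frac1T+1-m(s)\Big)\geq\frac1{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Suppose that (i) and (ii) both fail. Since spectra are closed, \eqref{eqGap} holds for some $\lambda$, $\Lambda$ and $\delta$. Take $\Phi$ from Lemma~\ref{lemPhi}. Then $\gamma(\cD)=0$ by \eqref{eqFred}, so Proposition~\ref{propLoc} applies for every $T$. It yields normalized sections $\psi_j$, compactly supported in balls $B(x_j,4\rho_0)$, with $\|\cD\psi_j\|_2\to0$.

Since $\|\Phi\psi_j\|_2^2\leq2\|\cD\psi_j\|_2^2$ and $\Phi$ is positive and continuous, the points $x_j$ tend to infinity. Moreover
\[
\|D\psi_j\|_2\leq\|\cD\psi_j\|_2+\|\Phi\psi_j\|_2\to0 .
\]
Normalizing the larger of the two components of $\psi_j$ and smoothing it, we obtain (iii).
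\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMain}]
In case (iii), the Weitzenb\"ock formula and Kato's inequality give $\|\nabla|\psi_j|\|_2\to0$. Hence $\lambda_1(B(x_j,\rho))\to0$, which is excluded. This proves the first statement. If $\cR\geq0$, $0\in\sigma(D)$ and $\sigma(D)\neq\R$, then Proposition~\ref{propLoc} with $\cD=D$ leads to the same contradiction.
\end{proof}

The argument is uniform in the manifold. We therefore also obtain the following stable version, in which $M$ may be compact.

\begin{thm}
Given $n$ and $0<\delta\leq1\leq\Lambda$, there is a radius $\rho$ with the following property. Let $D$ be a Dirac operator on a complete manifold $M^n$, and let $0<\eps\leq10^{-4}$. Suppose that
\[
\cR\geq-\eps^2,\qquad\dist(0,\sigma(D))\leq\eps,\qquad\inf_x\lambda_1(B(x,\rho))>C(n)\,\eps^{1/3}.
\]
Then $\sigma(D)$ meets the interval $(\lambda-\delta,\lambda+\delta)$ for every $\lambda\in[-\Lambda,\Lambda]$.
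\end{thm}

\begin{proof}
Let $\rho=4\rho_0$ and $\Phi=\sqrt2\,\eps$, so that $\gamma(\cD)\leq\sqrt3\,\eps$. If the conclusion fails, apply Proposition~\ref{propLoc} with $T=(\sqrt3\,\eps)^{-1/3}$. Since $\|\nabla|\psi|\|_2\leq\|\cD\psi\|_2$, this contradicts the third hypothesis.
\end{proof}

\section{Computation of the spectrum}\label{sec6}

\subsection{Manifolds with maximal spectrum}

We begin by checking the condition on bottlenecks with a standard barrier argument.

\begin{lem}\label{lemRic}
A noncompact manifold whose metric is bi-Lipschitz to a complete metric with Ricci curvature bounded below has no bottlenecks.
\end{lem}

\begin{proof}
The condition is bi-Lipschitz invariant, so we may assume $\mathrm{Ric}\geq-K$. Given $x$ and $\rho$, choose $y$ with $d(x,y)=\rho+1$ and put $r=d(y,\cdot)$. On $B(x,\rho)$ we have $1\leq r\leq2\rho+1$. By Laplacian comparison, $\Div\nabla r\leq a-1$ there in the sense of distributions, for some $a=a(n,K)\geq1$. Hence $\Div\nabla e^{-ar}\geq ae^{-ar}$. Testing this against $f^2$, where $f\in C_c^\infty(B(x,\rho))$, gives $\int f^2e^{-ar}\leq4\int|\nabla f|^2e^{-ar}$. Therefore $\lambda_1(B(x,\rho))\geq\frac14e^{-2a\rho}$.
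\end{proof}

\begin{proof}[Proof of Corollary~\ref{corEx}]
(a) By Corollary~\ref{corMain} it suffices to show that $0\in\sigma(\Dc)$. A bounded harmonic spinor lies in the kernel of $\Dc_\infty$, so in that case the claim follows from Theorem~\ref{thmLp}(a).

For hyperspherical manifolds the claim is classical \cite{GL}, and we recall the argument. Suppose that $\Dc$ is invertible. After replacing $M$ by $M\times\R$ if necessary, we may assume that $n$ is even. Fix a subbundle $F_0$ of a trivial bundle over $S^n$ whose top Chern character is nonzero. Let $F$ be its pull-back under an $\eps$-Lipschitz map as in the definition, with the projected connection. The twisted operator satisfies $\|\Dc_F\psi\|_2\geq(\gamma(\Dc)-C\eps)\|\psi\|_2$, so it is invertible for small $\eps$. By the relative index theorem \cite{GL,Bunke},
\[
\mathrm{ind}\,\Dc_F^+-\mathrm{rank}(F)\,\mathrm{ind}\,\Dc^+
\]
equals the degree of the map times $\int_{S^n}\mathrm{ch}(F_0)$, up to sign. This number is nonzero, which is a contradiction.

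(b) A tangent cone of $M$ at infinity is a noncollapsed Ricci limit space, so it has points with tangent cone $\R^n$ \cite{CC}. Hence there are balls $B(x_j,r_j)$, with $r_j\to\infty$, which converge after rescaling to the Euclidean unit ball. By the canonical Reifenberg theorem \cite[Theorem~7.10]{CJN}, for large $j$ the rescaled ball $B(x_j,r_j/4)$ admits a diffeomorphism onto an open subset of $\R^n$ which is uniformly Lipschitz and has a uniformly H\"older inverse. Composing with a fixed collapsing map to $S^n$ shows that $M$ is hyperspherical. So $\sigma(\Dc_2)=\R$ by (a) and Lemma~\ref{lemRic}.

Finally we use \cite[Theorem~1.1]{CG}. It states that $\sigma(D_p)$ is independent of $p\in[1,\infty)$ provided that $\mathrm{Ric}$ and $\cR$ are bounded below, the volume grows uniformly subexponentially, $\sigma(D_2)$ is symmetric, and $\sigma(D_1)\neq\mathbb C$. The growth condition follows from the Bishop--Gromov inequality, and the last condition is Theorem~\ref{thmLp}(c).
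\end{proof}

\subsection{Examples}

Alternatives (i) and (ii) of Theorem~\ref{thmMain} occur on $\R\times S^{n-1}$, $n\geq3$, and on $\R^n$, respectively. The following example shows that alternative (iii) is needed.

\begin{example}\label{exTori}
Let $n\geq3$, and let $T_1,T_2,\dots$ be copies of a flat $n$-torus whose spin structure has parallel spinors. Fix two points in this torus. We join the second point of $T_j$ to the first point of $T_{j+1}$ by a Schwarzschild neck. In Euclidean coordinates around each of these two points we use the metric
\[
\Big(1+\kappa(|y|/r_j)\,(s_j/|y|)^{n-2}\Big)^{4/(n-2)}dy^2\qquad\text{on }\{|y|\geq s_j\},
\]
and we glue along the spheres $\{|y|=s_j\}$. Here $\kappa$ is a cut-off function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and the radii satisfy $s_j<r_j/4$, $r_j\to0$ and $s_j^{n-2}r_j^{-n}\to0$. The result is a complete spin manifold $M$ with $\mathrm{scal}\to0$ at infinity.

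The pieces of $M$ are uniformly bi-Lipschitz to a flat torus with at most two small holes. So they satisfy the Sobolev embedding $H^1\subset L^{2n/(n-2)}$ with a uniform constant. Logarithmic cut-off functions provide a function $f$ which vanishes on the necks $\{|y|\leq r_j\}$, such that the $L^n$-norms of $\nabla f$ and $1-f$ on the $j$-th piece tend to zero. Weyl sequences are bounded in $H^1$ by the Weitzenb\"ock formula. By H\"older's inequality, multiplication by $f$ therefore carries Weyl sequences which tend to infinity on $M$ to Weyl sequences on the disjoint union of the $T_j$, and conversely.

Hence $\sigma_{\ess}(\Dc)$ is the Dirac spectrum of the torus. This is a discrete set containing $0$, so both (i) and (ii) fail.
\end{example}

Our last example shows that the dependence on the dimension in Theorem~\ref{thmLp} is of the right order.

\begin{example}\label{exHyp}
Let $M=\mathbb H_c^k\times S^k$ with $k\geq2$, where $\mathbb H^k_c$ has curvature $-c^2$ and $S^k$ is the unit sphere. Thus $n=2k$. By the main theorem of \cite{AG},
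\[
\sigma(\Dc_p)=\Big\{\mu\in\mathbb C\ \Big|\ \mu^2=\frac{k^2}4+z^2\text{ for some }z\text{ with }|\mathrm{Im}\,z|\leq c(k-1)\Big|\frac1p-\frac12\Big|\Big\}.
\]
For $c=1$ the metric is scalar-flat and $\gamma=k/2$. The set $\sigma(\Dc_1)$ contains a real number $\mu$ with
\[
\mu^2=\frac{2k-1}4=\frac{4(n-1)}{n^2}\,\gamma^2 .
\]
So the rate $\gamma^2/n$ in Theorem~\ref{thmLp}(a) cannot be replaced by $4\gamma^2/n$.

For $c\geq k/(k-1)$ the scalar curvature is negative, and $\Dc_2$ is invertible while $\Dc_1$ is not. Thus a lower bound on $\cR$ alone does not make invertibility independent of $p$.
\end{example}

\end{document}
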